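\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{result}[theorem]{Result}

\title{Exact Tail Asymptotics for Unbounded Additive Functionals\\ of Langevin Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

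\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the upper tail of the area $\int_0^t f(|X(s)|)\dd s$ swept by a one-dimensional Langevin diffusion whose drift and observable vary smoothly with indices $\kappa>0$ and $p>2\kappa$. For nonlinear drifts, the known asymptotics were logarithmic, and concerned pure powers with $\kappa\le1$ and deviations of order $t$. Our result covers the Gaussian zone, the zone dominated by a single excursion, and the first-order transition between them. For $\kappa>1$ it holds at every level above the mean. For $\kappa<1$ it holds as long as the dominant excursion takes up a fraction of $[0,t]$ bounded away from one. For pure powers all constants are explicit, and two thresholds appear: the ordinary excursions affect the tail when $p\le 1+3\kappa$, and the duration of the dominant excursion does so when $p\le1+\kappa$. The proof rests on a spectral representation of the excursion area, whose density is a tunnelling rate.

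\medskip\noindent
\emph{MSC:} Primary 60F10; secondary 60J60, 34E20.\\
\emph{Keywords:} Exact asymptotics, large deviations, diffusion processes, heavy tails, excursions.
\end{abstract}

\section{Introduction}

Time averages of an ergodic diffusion deviate from their limit with exponentially small probability when the observable is bounded \cite{DV}, or when it grows slowly compared with the confining force \cite{FS}. Faster growing observables behave differently, because one trip far from the origin can change the whole average.

Bazhba, Blanchet, Laeven and Zwart \cite{BBLZ} made this precise for the diffusion $X$ with drift $-\sgn(z)|z|^\kappa$, $\kappa\in(0,1]$, and the average $\mathcal A(t)=t^{-1}\int_0^t|X(s)|^p\dd s$, $p>2\kappa$. Writing $\mu$ for the stationary mean, they proved for fixed $b>\mu$ that
\begin{equation}\label{eq:old}
\log\P(\mathcal A(t)\ge b)\sim-V\,(b-\mu)^\gamma t^\gamma,\qquad \gamma=\frac{1+\kappa}{p+1-\kappa},
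\end{equation}
where $V$ is the value of a variational problem. They left super-linear drifts and regularly varying coefficients open. Moreover, \eqref{eq:old} identifies the probability only up to a factor $\exp(o(t^\gamma))$.

In this paper, we find the probability itself up to a factor $1+o(1)$. We do so for all $\kappa>0$ and $p>2\kappa$, for smoothly varying coefficients, and for deviations ranging from the central limit scale to scales much larger than $t$ (Theorem~\ref{thm:main}). In the setting of \eqref{eq:old}, the result takes the form
\[
\P(\mathcal A(t)\ge b)\sim C(b)\,t^{1-\beta/2}\exp\Big(-V(b-\mu)^\gamma t^\gamma-a_{10}t^{2\gamma-1}-a_{01}t^{\gamma-\alpha}-\cdots\Big),
\]
with $\alpha=p/(p+1-\kappa)$ and $\beta=1-\alpha$. The exponent has finitely many terms and the constants are explicit (Corollary~\ref{cor:power}).

The terms have the following meaning. The deviation is produced by one excursion from the origin with area close to $(b-\mu)t$. One more unit of area in this excursion costs $\theta\asymp t^{\gamma-1}$ in the exponent. The rest of the path is therefore tilted by $\theta$, which gains a term of order $t\theta^2$. On the other hand, for $\kappa<1$ the large excursion lasts a time $T\asymp t^\beta$, and during that time the usual area $\mu T$ is not collected. Replacing it costs $\mu T\theta\asymp t^{\gamma-\alpha}$.

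There are two main difficulties. First, we need the joint law of the area and the duration of a large excursion, with vanishing relative error. Small-noise methods are poorly suited to this, since the rescaled drift is singular or degenerate at the origin and the optimal path can be shifted in time. We use instead that the area has a completely monotone density, even after the duration is discounted, and we compute the mixing density from a differential equation. Second, the number of excursions cannot be replaced by its mean, and the excursion in progress at time $t$ cannot simply be completed. Either step can change the probability by an unbounded factor.

Related work comes from two directions. In probability, exact asymptotics for sums of independent semi-exponential variables go back to Nagaev \cite{Nag} and Rozovskii \cite{Roz}, and the division into zones in our theorem follows that pattern. Exact tails of an excursion area are known under constant drift \cite{KMM,PW}. Ferr\'e \cite{Fer} gave a second approach to logarithmic asymptotics for the Ornstein--Uhlenbeck process. In physics, the anomalous speed for that process was found in \cite{NT1}, see also \cite{Mee}. A low-noise prefactor was computed numerically in \cite{NT2}, and the relation to a single big excursion was studied in \cite{BVBB}, where the prefactor is left undetermined. Smith predicted, on the logarithmic scale, a first-order transition at moderate deviations for the Ornstein--Uhlenbeck process \cite{Sm1} and for the potential $|z|$ \cite{Sm2}. We know of no earlier asymptotic equivalent for $\P(\mathcal A(t)\ge b)$ with $\kappa\neq1$.

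Our proof borrows several ideas. The picture of one large cycle, with its scales, is from \cite{BBLZ}. Complete monotonicity is a consequence of Krein's theory of strings \cite{Kni,KW}. The tunnelling computation is of the type introduced by Bender and Wu \cite{BW} and made rigorous by Harrell and Simon \cite{HS}.

Section~\ref{sec:main} states the main result and derives it from four lemmas. Section~\ref{sec:action} studies the action integral that appears in the result. Sections~\ref{sec:exc}--\ref{sec:high} prove the four lemmas. Two appendices record the classical tools that we use.

\section{Model Description and Main Result}\label{sec:main}

\subsection{Model}

Let $B$ be a standard Brownian motion, and let
\[
\dd X(t)=-\sgn(X(t))D(|X(t)|)\dd t+\dd B(t),\quad X(0)=0,\qquad A(t)\triangleq\int_0^tf(|X(s)|)\dd s,
\]
and $\mathcal A(t)\triangleq A(t)/t$. Any other constant diffusion coefficient is removed by rescaling $X$. We assume throughout:
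\begin{itemize}
\item $D$ and $f$ are continuous on $[0,\infty)$, and positive and $C^\infty$ on $(0,\infty)$. Also $D(0)=0$, and $D'$ is integrable near $0$.
\item $D$ and $f$ vary smoothly \cite[\S1.8]{BGT} with indices $\kappa>0$ and $p>2\kappa$. That is, $D(ru)/D(r)\to u^\kappa$ and $f(ru)/f(r)\to u^p$ as $r\to\infty$, with all $u$-derivatives, locally uniformly on $(0,\infty)$.
\end{itemize}
Powers, sums of powers, and powers with logarithmic factors are examples. We write
\[
q\triangleq p-2\kappa,\quad \nu\triangleq\frac{1+\kappa}{q},\quad \alpha\triangleq\frac p{p+1-\kappa},\quad\beta\triangleq\frac{1-\kappa}{p+1-\kappa},\quad\gamma\triangleq\frac{1+\kappa}{p+1-\kappa}=\frac\nu{1+\nu}.
\]
The process $|X|$ has generator $\cL=\frac12\partial_z^2-D\partial_z$ with reflection at $0$. Its stationary law is $\varpi(\dd z)=Z^{-1}e^{-2U(z)}\dd z$, where $U(z)\triangleq\int_0^zD$ and $Z\triangleq\int_0^\infty e^{-2U}$. The letters $c,C$ denote positive constants that may change from line to line, and $\mathcal N$ is a standard normal variable.

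\subsection{Main Result}

Two functions enter the result. The first describes ordinary fluctuations. Put $\phi_0=1$, and for $j\ge1$ define recursively
\begin{equation}\label{eq:rec}
\lambda_j\triangleq\varpi(f\phi_{j-1}),\qquad \cL\phi_j=\sum_{i=1}^j\lambda_i\phi_{j-i}-f\phi_{j-1},\qquad\phi_j'(0)=0,\quad\varpi(\phi_j)=0.
\end{equation}
If $\varpi(h)=0$, then $\cL\phi=-h$ is solved by $\phi'(z)=2e^{2U(z)}\int_z^\infty he^{-2U}$. Hence each $\lambda_j$ is an iterated integral, and $\phi_j,\phi_j'$ grow at most polynomially. Set
\[
\mu\triangleq\lambda_1=\varpi(f),\qquad v\triangleq2\lambda_2=\varpi(\phi_1'^2)>0,\qquad N\triangleq\lfloor\nu\rfloor+2,\qquad\Lambda(\theta)\triangleq\sum_{j=1}^N\lambda_j\theta^j.
\]

The second function describes one large excursion. For $\theta>0$ and $s\in\R$, define the action and its transform by
\begin{equation}\label{eq:S}
S(\theta,s)\triangleq2U(1)+2\int_1^\infty\big(D(z)^2+2s-2\theta f(z)\big)_+^{1/2}\dd z,\qquad\Psi(y,s)\triangleq\min_{\theta>0}\{\theta y+S(\theta,s)\}.
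\end{equation}
Subscripts on $S$ and $\Psi$ denote partial derivatives. For small $\theta$, let $r(\theta)$ be the largest root of $D^2=2\theta f$. For large $y$, let $\theta_y$ be the minimizer in $\Psi(y,0)$, and put
\[
g(y)\triangleq\Psi(y,0),\qquad T(y)\triangleq S_s(\theta_y,0).
\]
For the remaining $y$, set $T(y)=0$. An excursion of area $y$ has cost about $g(y)$, height about $r(\theta_y)$, and duration of order $T(y)$. The function $g$ is regularly varying with index $\gamma$ (Lemma~\ref{lem:S}). The critical deviation $x_c=x_c(t)$ is the large solution of
\[
\frac{vt\,g(x_c)}{x_c^2}=\omega_c\triangleq\frac{(2-2\gamma)^{1-\gamma}}{(2-\gamma)^{2-\gamma}}.
\]
It is regularly varying in $t$ with index $1/(2-\gamma)\in(\frac12,1)$.

Given $x\ge0$, put $a\triangleq\mu t+x$. For $x=o(t)$, let $\hat\theta$ be the root near $0$ of $t\Lambda'(\theta)=a$, and define
\begin{equation}\label{eq:G}
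G(t,x)\triangleq e^{t\Lambda(\hat\theta)-\hat\theta a}\;e^{vt\hat\theta^2/2}\,\P\big(\mathcal N>\hat\theta\sqrt{vt}\big).
\end{equation}
Next, let $\theta_*$ be the smallest positive critical point of
\[
F(\theta)\triangleq\theta a-t\Lambda(\theta)+S(\theta,\Lambda(\theta)).
\]
It exists for large $t$ when $\liminf x/x_c\ge1$ (Lemma~\ref{lem:F}). Define
\begin{equation}\label{eq:J}
J(t,x)\triangleq\big(t-T(x)\big)\,\frac{4^{\kappa/q}D(r(\theta_*))}{Z\,\theta_*\sqrt{2\pi F''(\theta_*)}}\;e^{-F(\theta_*)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\kappa>0$ and $p>2\kappa$. Let $t\to\infty$, and let $x=x(t)\ge0$ satisfy
\begin{equation}\label{eq:range}
\limsup T(x)/t<1\ \text{ if }\kappa<1,\qquad T(x)=o(t)\ \text{ if }\kappa\ge1.
\end{equation}
For $\kappa>1$ this is no restriction, since $T$ is bounded. Then
\[
\P\big(A(t)>\mu t+x\big)\sim
\begin{cases}
G(t,x),&\text{if }\limsup x/x_c<1,\\
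G(t,x)+J(t,x),&\text{if }x/x_c\to1,\\
J(t,x),&\text{if }\liminf x/x_c>1.
\end{cases}
\]
\end{theorem}

Since $x(t)$ is arbitrary, the asymptotics are uniform in $x$. As $G$ and $J$ are continuous in $x$, they also hold for $\P(A(t)\ge\mu t+x)$ when $x>0$.

We now specialize to pure powers and a fixed level. For integers $j\ge0$ with $2\kappa j<1+\kappa$, let
\begin{equation}\label{eq:cj}
\nu_j\triangleq\frac{1+\kappa-2\kappa j}q,\qquad c_j\triangleq\frac{2^j\sqrt\pi\,\Gamma(\nu_j)}{q\,j!\,\Gamma(\nu_j+\frac32-j)},\qquad V\triangleq\frac{(2^{-\nu}\nu c_0)^{1-\gamma}}\gamma.
\end{equation}
Given $\Delta>0$, put $w_0\triangleq\gamma V\Delta^{\gamma-1}$ and
\[
\mathcal F(w;e_1,e_2)\triangleq\Delta w-\sum_{i=2}^N\lambda_iw^ie_1^{i-1}+\sum_{0\le j\le(1+\kappa)/p}c_j(2w)^{-\nu_j}e_2^j\Big(\sum_{i=1}^N\lambda_iw^ie_1^{i-1}\Big)^j.
\]
The function $\mathcal F(\cdot\,;0,0)$ has a nondegenerate minimum at $w_0$. For small $(e_1,e_2)$, the value of the nearby local minimum is therefore a convergent power series, which we write as $\sum_{i,j\ge0}a_{ij}e_1^ie_2^j$.

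\begin{corollary}\label{cor:power}
Let $D(z)=z^\kappa$ and $f(z)=z^p$, with $\kappa>0$ and $p>2\kappa$. For fixed $b>\mu$ and $\Delta=b-\mu$,
\[
\P(\mathcal A(t)\ge b)\sim\frac{(2/(\gamma V))^{\kappa/q}}{Z\sqrt{2\pi\nu V}}\;t\,(\Delta t)^{-\beta/2}\exp\Bigg(-\sum_{i(1-\gamma)+j\alpha\le\gamma}a_{ij}\,t^{\gamma-i(1-\gamma)-j\alpha}\Bigg).
\]
Here $a_{00}=V\Delta^\gamma$, and this is the only term if $p>1+3\kappa$. The term with $a_{10}=-vw_0^2/2$ is present if and only if $p\le1+3\kappa$. The term with $a_{01}=\mu c_1w_0(2w_0)^{-\nu_1}$ is present if and only if $p\le1+\kappa$.
\end{corollary}

\begin{remark}
The noise in \cite{BBLZ} is $2^{-1/2}\sigma\,\dd B$. The average considered there has the law of $k^p\mathcal A(k^{\kappa-1}t)$, where $k^{1+\kappa}=\sigma^2/2$. So Corollary~\ref{cor:power} contains \cite[Theorem~2.1]{BBLZ}, and shows that the variational constant in that theorem equals $2V/\sigma^2$. For $\kappa=1$ and $p=3$, \eqref{eq:cj} gives $V=(9/10)^{1/3}$, which agrees with the instanton value in \cite{NT2}.
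\end{remark}

\begin{remark}
For pure powers, \eqref{eq:range} allows $\log x=o(t)$ when $\kappa=1$. When $\kappa<1$, we have $T(x)\sim c_1(2\gamma V)^{-\nu_1}x^\beta$, so $x$ may be of order $t^{1/\beta}$. The constant $1$ in \eqref{eq:range} cannot be increased, because $J\le0$ once $T(x)\ge t$. At such levels the optimal excursion no longer fits into $[0,t]$. We do not treat levels outside \eqref{eq:range}.
\end{remark}

\subsection{Methodology}

We decompose $|X|$ into excursions from $0$. Let $L$ be the local time at $0$ and $\n$ the excursion measure. Write $\tau$ for the duration of an excursion and $Y$ for its area, that is, the integral of $f$ along it. We normalize $L$ so that $\n(\tau)=1$. Let $H_z$ be the hitting time of $z$ by $|X|$, or by an excursion.

An excursion is \emph{high} if it reaches a level $R$, which will be a small fraction of the height of the optimal excursion. Below $R$, exponential tilting is a small perturbation of the generator. Paths without high excursions thus obey Cram\'er-type estimates, and they contribute $G$. Paths with two or more high excursions are negligible, by concavity of $y\mapsto y^\gamma$. A path with one completed high excursion is obtained by inserting that excursion into a path of length $t-\tau$ that stays below $R$. Integrating over $(\tau,Y)$ gives $J$, in which $t-T(x)$ is the amount of local time available for the insertion.

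\subsection{Key Lemmas and the Proof of the Main Result}

\subsubsection{Area and duration of one excursion}

Put
\[
\Sigma(y)\triangleq\frac{(1+\nu)y}{\theta_y},\qquad K(y)\triangleq\frac{4^{\kappa/q}D(r(\theta_y))}{Z\sqrt{2\pi\Sigma(y)}}.
\]

\begin{lemma}\label{lem:exc}
There is a kernel $\n_y$ with $\n(\tau\in\dd u,Y\in\dd y)=\n_y(\dd u)\dd y$. As $s\to0$ and $y\to\infty$ jointly, with $y$ outside a fixed null set,
\[
h_s(y)\triangleq\int e^{-s\tau}\n_y(\dd\tau)\sim K(y)e^{-\Psi(y,s)}.
\]
\end{lemma}

Since $g'(y)=\theta_y$, it follows that $\n(Y>y)\sim K(y)e^{-g(y)}/\theta_y$. In the setting of Corollary~\ref{cor:power}, the plain big-jump approximation $\P(\mathcal A(t)\ge b)\sim t\,\n(Y>\Delta t)$ therefore holds if and only if $p>1+3\kappa$.

\subsubsection{Paths without high excursions}

Put $\vartheta\triangleq D(R)^2/f(R)$, and define
\begin{gather*}
W(u,l)\triangleq\P(A(u)>l,\ H_R>u),\qquad W^L(u,l)\triangleq\E[L(u);\ A(u)>l,\ H_R>u],\\
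k_{u,\theta}(d)\triangleq\E\big[e^{-\theta(d+\sqrt{vu}\,\mathcal N)};\ d+\sqrt{vu}\,\mathcal N>0\big].
\end{gather*}

\begin{lemma}\label{lem:low}
Let $t\to\infty$ and $R=R(t)\to\infty$, with $t\vartheta^{N+1}\to0$. There are $c,C$, depending only on $D$ and $f$, such that the following hold for large $t$.
\begin{itemize}
\item[$i$)] For $0\le\theta\le c\vartheta$, $0\le u\le2t$ and $l\in\R$, we have $\E[e^{\theta A(u)};H_R>u]\le Ce^{u\Lambda(\theta)}$ and
\[
W(u,l)+\frac{W^L(u,l)}{1+u}\le\frac{C\,e^{u\Lambda(\theta)-\theta l}}{1+\theta\sqrt u}.
\]
\item[$ii$)] If $0\le\theta=o(\vartheta)$, $u\to\infty$ and $u\le 2t$, then, uniformly in $l$, both $W(u,l)$ and $W^L(u,l)/u$ equal
\[
e^{u\Lambda(\theta)-\theta l}\Big[k_{u,\theta}\big(u\Lambda'(\theta)-l\big)+\frac{o(1)}{1+\theta\sqrt u}\Big].
\]
\item[$iii$)] For $y\ge1/\vartheta$, we have $\n(Y>y,\ H_R=\infty)\le Ce^{-c\vartheta y}$.
\end{itemize}
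\end{lemma}

\subsubsection{Paths with high excursions}

Let $\bar x\triangleq\max(x,x_c)$. By passing to subsequences, we may assume in the proof of Theorem~\ref{thm:main} that
\[
x/\bar x\to\xi\in[0,1],\qquad vt\,g(\bar x)/\bar x^2\to\omega\in[0,\omega_c].
\]
The three cases of the theorem then become
\[
\text{(I)}\ \ \xi<1,\ \omega=\omega_c;\qquad\text{(II)}\ \ \xi=1,\ \omega=\omega_c;\qquad\text{(III)}\ \ \xi=1,\ \omega<\omega_c.
\]
In units of $g(\bar x)$, the cost of the deviation when one excursion carries the area $\rho\bar x$ is
\[
\varphi(\rho)\triangleq\rho^\gamma+(\xi-\rho)_+^2/(2\omega),\qquad\rho\ge0.
\]
If $\omega=0$, the second term is read as $\infty$ for $\rho<1$ and as $0$ for $\rho\ge1$. When $\xi=1$, let $\rho_*$ be the largest root of $\rho+\omega\gamma\rho^{\gamma-1}=1$, and put $\cI\triangleq[(\rho_*-\delta)x,(\rho_*+\delta)x]$ for a small fixed $\delta>0$. In case (I), put $\cI\triangleq\emptyset$.

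Let $\cM$ be the number of excursions that reach $R$ by time $t$. Let $Y_1,Y_2,\dots$ be their full areas, including any part collected after $t$. Define
\[
\mathcal B\triangleq\{A(t)>a\}\cap\big(\{\cM\ge2\}\cup\{\cM=1,\ Y_1\notin\cI\}\big).
\]

\begin{lemma}\label{lem:bad}
Let $R=\epsilon\,r(\theta_{\bar x})$, with $\epsilon>0$ fixed and sufficiently small. Then $\vartheta\sim2\epsilon^{-q}\theta_{\bar x}$, $t\vartheta^{N+1}\to0$, and
\[
\limsup\frac{\log\P(\mathcal B)}{g(\bar x)}<-\min\varphi.
\]
\end{lemma}

\begin{lemma}\label{lem:one}
Assume \eqref{eq:range} and $\xi=1$, and let $\delta$ be sufficiently small. Suppose that $R\to\infty$ is such that $t\vartheta^{N+1}\to0$, $\vartheta/\theta_x\to\infty$ and $\P(\mathcal B)=o(J)$. Then $\P(A(t)>a,\ \cM\ge1)\sim J$.
\end{lemma}

\subsubsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Theta$ denote $G$, $G+J$ or $J$ in cases (I), (II) and (III), respectively. If $\omega>0$, then $\hat\theta=(1+o(1))x/(vt)=O(\theta_{\bar x})$ and $\log G/g(\bar x)\to-\varphi(0)$. If $\xi=1$, then $\log J/g(\bar x)\to-\varphi(\rho_*)$, by Lemma~\ref{lem:F}. The same lemma shows that the set of minimizers of $\varphi$ is $\{0\}$, $\{0,\rho_*\}$ and $\{\rho_*\}$ in the three cases. Hence $\log\Theta/g(\bar x)\to-\min\varphi$.

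By Lemma~\ref{lem:bad}, $\P(\mathcal B)=o(\Theta)$ for each small fixed $\epsilon$. Letting $\epsilon=\epsilon(t)\to0$ slowly enough, we obtain $R\to\infty$ with
\[
\P(\mathcal B)=o(\Theta),\qquad t\vartheta^{N+1}\to0,\qquad\vartheta/\theta_{\bar x}\to\infty.
\]
Now write $\P(A(t)>a)=W(t,a)+\P(A(t)>a,\ \cM\ge1)$. In case (I), the second term is $\P(\mathcal B)=o(G)$. In cases (II) and (III), it is equivalent to $J$ by Lemma~\ref{lem:one}.

If $\omega>0$, Lemma~\ref{lem:low}~$ii$) with $\theta=\hat\theta$ gives $W(t,a)\sim G$, because
\[
k_{t,\hat\theta}(0)=e^{vt\hat\theta^2/2}\,\P(\mathcal N>\hat\theta\sqrt{vt})\asymp(1+\hat\theta\sqrt t)^{-1}.
\]
In case (III) this term is $o(J)$, since $\varphi(0)>\varphi(\rho_*)$. If $\omega=0$, Lemma~\ref{lem:low}~$i$) with $\theta=2g(x)/x$ gives $W(t,a)\le e^{-(2+o(1))g(x)}$. This is $o(J)$, since $\varphi(\rho_*)=1$.
\end{proof}

\section{Properties of the Action $S$}\label{sec:action}

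We use the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Chapter~1]{BGT} freely. The function $r(\theta)$ is regularly varying at $0$ with index $-1/q$. Put $\cT(r)\triangleq\int_1^r\dd z/D(z)$. It is regularly varying with index $(1-\kappa)_+$, it is bounded if $\kappa>1$, and $\cT(r)=o(rD(r))$.

\begin{lemma}\label{lem:S}
As $(\theta,s)\to(0+,0)$, with $r=r(\theta)$:
\begin{itemize}
\item[$i$)] $S\sim c_0rD(r)$, \ $-\theta S_\theta\sim\nu S$, \ and \ $\theta^2S_{\theta\theta}\sim\nu(\nu+1)S$.
\item[$ii$)] $S_s\asymp\cT(r)$, \ $\theta S_{\theta s}=O(\cT(r))$, \ and \ $S_{ss}=O(1)+o(\cT(r))$. If $\kappa<1$, then $S_s\sim c_1r/D(r)$.
\end{itemize}
As $y\to\infty$ and $s\to0$:
\begin{itemize}
\item[$iii$)] The minimizer in \eqref{eq:S} is unique and equivalent to $\theta_y$, which is regularly varying with index $\gamma-1$. At this point $S_{\theta\theta}\sim\Sigma(y)$. Moreover, $g(y)\sim y\theta_y/\gamma$, $T(y)=o(g(y))$, and
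\[
\Psi_{yy}\sim-1/\Sigma(y),\qquad\Psi_s\asymp T(y),\qquad\Psi_{ys}=O(T(y)/y),\qquad\Psi_{ss}=O(1)+o(T(y)).
\]
If $\kappa<1$, then $\Psi_s\sim T(y)$, and $T$ is regularly varying with index $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $S(w\theta,s)$ for $w$ near $1$, and split the integral at $r/2$. Since $\sup_{[1,r/2]}2\theta f/D^2\to2^{-q}$, the radicand is of order $D^2$ on $[1,r/2]$. There we may differentiate under the integral. After any fixed number of derivatives in $w$, and $j$ derivatives in $s$, the integrand is $O(D^{1-2j})$.

With $\varsigma=2s/D(r)^2$, the remaining part equals
\[
2rD(r)\int_{1/2}^2\Big(\frac{D(ru)^2}{D(r)^2}+\varsigma-w\frac{f(ru)}{f(r)}\Big)_+^{1/2}\dd u.
\]
The radicand converges smoothly to $u^{2\kappa}+\varsigma-wu^p$, which has a single, simple zero in $[1/2,2]$. Near the zero, take the radicand as the variable of integration. This shows that the integral converges, with all its derivatives in $(w,\varsigma)$, near $(1,0)$. Together, the two parts give
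\begin{equation}\label{eq:der}
\theta^i\partial_\theta^i\partial_s^jS=O\Big(\int_1^rD^{1-2j}\Big).
\end{equation}
By bounded convergence they also give
\[
\frac{S(w\theta,s)}{rD(r)}\to2\int_0^\infty(u^{2\kappa}-wu^p)_+^{1/2}\dd u=c_0w^{-\nu},
\]
together with the $w$-derivatives. This proves $i$).

The upper bounds in $ii$) follow from \eqref{eq:der}. The lower bound on $S_s$ comes from the interval $[1,r/2]$. For $\kappa<1$, Potter's bounds justify dominated convergence, and $S_sD(r)/r\to2\int_0^1(u^{2\kappa}-u^p)^{-1/2}\dd u=c_1$.

For $iii$), the minimizer tends to $0$, and $S$ is strictly convex in $\theta$ there. It solves $y=-S_\theta\sim\nu c_0rD(r)/\theta$, and the right side is regularly varying with index $-1-\nu$. The claims now follow from $i$), $ii$) and the identities
\[
\Psi_s=S_s,\qquad\Psi_{yy}=-1/S_{\theta\theta},\qquad\Psi_{ys}=-S_{\theta s}/S_{\theta\theta},\qquad\Psi_{ss}=S_{ss}-S_{\theta s}^2/S_{\theta\theta}.\qedhere
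\]
\end{proof}

Next we locate $\theta_*$. Put
\[
s_*\triangleq\Lambda(\theta_*),\qquad y_*\triangleq-S_\theta(\theta_*,s_*),\qquad\tau_*\triangleq S_s(\theta_*,s_*),\qquad F_*\triangleq F(\theta_*).
\]
The equation $F'(\theta_*)=0$ reads
\begin{equation}\label{eq:balance}
a=y_*+(t-\tau_*)\Lambda'(\theta_*).
\end{equation}

\begin{lemma}\label{lem:F}
\begin{itemize}
\item[$i$)] The set of minimizers of $\varphi$ is $\{0\}$, $\{0,\rho_*\}$ and $\{\rho_*\}$ in cases (I), (II) and (III). If $\xi=1$, then $\chi\triangleq\omega\gamma(1-\gamma)\rho_*^{\gamma-2}\le\gamma/2$.
\item[$ii$)] If $\xi=1$, then $\theta_*$ exists for large $t$, $y_*\sim\rho_*x$, $vt/\Sigma(y_*)\to\chi$, and $F_*\sim\varphi(\rho_*)g(x)$. Under \eqref{eq:range}, $t-\tau_*\asymp t$ and
\begin{equation}\label{eq:J2}
J\sim\frac{(t-\tau_*)K(y_*)}{\theta_*\sqrt{1-\chi}}\,e^{-F_*}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
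Part $i$) is clear if $\omega=0$, so let $\omega>0$. The function $\varphi$ increases on $[\xi,\infty)$, and for $0<\rho\le\xi$,
\[
\varphi(\rho)-\varphi(0)=\frac\rho{2\omega}\big(2\omega\rho^{\gamma-1}+\rho-2\xi\big).
\]
The minimum of $2\omega_c\rho^{\gamma-1}+\rho$ equals $2$, and is attained only at $\rho_c=(2-2\gamma)/(2-\gamma)$. So $0$ is the only minimizer in case (I), it ties with $\rho_c$ in case (II), and it is not a minimizer in case (III). For $\xi=1$, the function $\omega\varphi'(\rho)=\rho+\omega\gamma\rho^{\gamma-1}-1$ is convex on $(0,1]$, positive at both ends, and nonpositive at $\rho_c$. Hence $\rho_*$ is the only positive local minimizer, and $\rho_*\ge\rho_c$. Thus $\chi=(1-\gamma)(1-\rho_*)/\rho_*\le\gamma/2$.

\emph{Proof of $ii$).} For $\theta=O(\theta_x)$, Lemma~\ref{lem:S} gives
\[
F'=x-(1+o(1))vt\theta+(1+o(1))S_\theta,\qquad F''=(1+o(1))S_{\theta\theta}-(1+o(1))vt.
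\]
So $F'<0$ when $\theta/\theta_x$ is small, and $F'(w\theta_x)/x\to1-\omega\gamma w-w^{-1-\nu}$ in $C^1_{\rm loc}(0,\infty)$. The smallest zero of the limit is $w=\rho_*^{\gamma-1}$, and it is simple because $\chi<1$. Hence $\theta_*\sim\rho_*^{\gamma-1}\theta_x$. Substituting this into Lemma~\ref{lem:S} gives the claims on $y_*$, $\Sigma(y_*)$ and $F_*$, as well as $F''(\theta_*)\sim(1-\chi)\Sigma(y_*)$.

It remains to check that $t-\tau_*\sim t-T(x)$. If $\omega>0$ or $\kappa\ge1$, both $\tau_*$ and $T(x)$ are $o(t)$. Otherwise $y_*\sim x$ and $\kappa<1$, so $\tau_*\sim T(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Here $r=(2\theta)^{-1/q}$. Let $m=\lfloor(1+\kappa)/p\rfloor$. We claim that for $s=O(\theta)$,
\begin{equation}\label{eq:expand}
S(\theta,s)=\sum_{j=0}^mc_js^j(2\theta)^{-\nu_j}+o(1).
\end{equation}
Apply Taylor's formula in $s$. By \eqref{eq:der}, the remainder is $O\big((\theta^{m+1}+r^{1+\kappa-(m+1)p})\log r\big)=o(1)$. The $j$th Taylor coefficient of $S-2U(1)$ is
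\[
2^{j+1}\binom{1/2}{j}r^{q\nu_j}\int_{1/r}^1u^{\kappa-2\kappa j}(1-u^q)^{1/2-j}\dd u,
\]
where the integral is defined at $u=1$ by analytic continuation in the exponent $1/2$. The integral over $(0,1)$ is the Beta value $q^{-1}\mathrm B(\nu_j,\frac32-j)$, which yields $c_j$. Extending the integral to $0$ adds $2U(1)+o(1)$ to the coefficient if $j=0$, and $O(1)$ if $1\le j\le m$. This proves \eqref{eq:expand}.

Take $x=\Delta t$. Then \eqref{eq:range} holds, $\omega=0$, $T(x)=o(t)$, and $\theta_*\sim\theta_x\sim w_0t^{\gamma-1}$. By \eqref{eq:expand},
\[
F(wt^{\gamma-1})=t^\gamma\mathcal F(w;t^{\gamma-1},t^{-\alpha})+o(1)
\]
uniformly for $w$ near $w_0$, where $F$ is convex. Minimizing over $w$ gives the exponent. The coefficients $a_{10}$ and $a_{01}$ are the derivatives of $\mathcal F$ in $e_1$ and $e_2$ at $(w_0;0,0)$. The prefactor follows from \eqref{eq:J}, since $4^{\kappa/q}D(r(\theta))=(2/\theta)^{\kappa/q}$ and $\theta_*^2F''(\theta_*)\sim\nu Vx^\gamma$.
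\end{proof}

\section{Proof of Lemma~\ref{lem:exc}}\label{sec:exc}

Let $|s|\le s_0$, with $s_0$ as in \eqref{eq:expmom}. A function $e^U\psi$ solves $(\cL+\zeta f-s)(e^U\psi)=0$ if and only if
\begin{equation}\label{eq:ode}
\psi''=Q\psi,\qquad Q\triangleq D^2-D'+2s-2\zeta f.
\end{equation}

\subsection{A Spectral Representation}

Let $\zeta$ range over a compact subset of $\{\im\zeta\ge0,\ \zeta\ne0\}$. For large $z$, we have $Q\sim-2\zeta f$, and the error integrand in Result~\ref{res:LG} is $O(z^{-2})$. Choose $Q^{1/2}$ continuously with nonnegative real part. Result~\ref{res:LG} gives a solution
\[
\psi\sim Q^{-1/4}\exp\Big(-\int^zQ^{1/2}\Big),\qquad z\to\infty,
\]
where the integral starts at a large fixed point. It is continuous in $\zeta$ and holomorphic for $\im\zeta>0$. It extends to $z=0$ because $Q$ is integrable there.

For $\zeta=\theta>0$ and large $z$, we have $Q^{1/2}=-i|Q|^{1/2}$. So $\psi=\psi_{\theta,s}$ is determined up to a factor of modulus one, and the constant $\im(\bar\psi\psi')$ equals $1$. In particular $\psi_{\theta,s}(0)\ne0$. The next lemma is a form of the representation in \cite{Kni,KW}.

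\begin{lemma}\label{lem:spec}
We have $\displaystyle\n(e^{-s\tau};Y\in\dd y)=\Big(\frac1{2\pi Z}\int_0^\infty\frac{e^{-\theta y}}{|\psi_{\theta,s}(0)|^2}\,\dd\theta\Big)\dd y$.
\end{lemma}

\begin{proof}
For $\im\zeta>0$, \eqref{eq:ode} gives $\im(\bar\psi\psi')(0)=2\im\zeta\int_0^\infty f|\psi|^2>0$. Thus $\mathsf m(\zeta)\triangleq\psi'(0)/\psi(0)$ is a Herglotz function. It extends continuously to $\theta>0$, with $\im\mathsf m(\theta)=|\psi_{\theta,s}(0)|^{-2}$.

For $\zeta=-\lambda<0$, the function $e^U\psi$ is bounded. It\^o's formula and \eqref{eq:expmom} give
\[
e^{U(z)}\psi(z)=\psi(0)\,\E_ze^{-sH_0-\lambda A(H_0)}.
\]
Apply Result~\ref{res:exc}~$i$) at level $z$ and let $z\downarrow0$. Since $U'(0)=0$, dominated convergence yields
\[
\mathsf m(-\lambda)=-2Z\,\n\big(1-e^{-s\tau-\lambda Y}\big).
\]
This is real, and bounded as $\lambda\downarrow0$. By Stieltjes inversion, the measure representing $\mathsf m$ therefore has no mass on $(-\infty,0]$, and has density $\pi^{-1}|\psi_{\theta,s}(0)|^{-2}$ on $(0,\infty)$. Differentiating the Herglotz representation gives
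\[
2Z\,\n\big(Ye^{-s\tau-\lambda Y}\big)=\frac1\pi\int_0^\infty\frac{\dd\theta}{(\theta+\lambda)^2|\psi_{\theta,s}(0)|^2}.
\]
There is no constant term, because the left side vanishes as $\lambda\to\infty$. Since $(\theta+\lambda)^{-2}=\int_0^\infty ye^{-(\theta+\lambda)y}\dd y$, uniqueness of Laplace transforms completes the proof.
\end{proof}

\subsection{The Spectral Density Near Zero}

\begin{lemma}\label{lem:wkb}
As $(\theta,s)\to(0+,0)$, we have $|\psi_{\theta,s}(0)|^{-2}\sim4^{\kappa/q}D(r(\theta))\,e^{-S(\theta,s)}$.
\end{lemma}

\begin{proof}
Write $r=r(\theta)$ and fix a large $M$. We denote by $\varepsilon_M$ any quantity such that $\limsup_{(\theta,s)\to(0,0)}|\varepsilon_M|$ tends to $0$ as $M\to\infty$.

We have $Q(ru)/D(r)^2\to u^{2\kappa}-u^p$ smoothly on compact subsets of $(0,\infty)$. On $[M,r/2]\cup[2r,\infty)$, we have $|Q|\ge cD^2$ and $|Q^{(j)}|\le Cz^{-j}|Q|$ for $j=1,2$. So $Q$ has a single zero $z_*\sim r$ in $[M,\infty)$. Put
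\[
d_*\triangleq|Q'(z_*)|^{-1/3}\asymp r\,(rD(r))^{-2/3}=o(r).
\]
The error integrand $|Q^{-1/4}(Q^{-1/4})''|$ is $O(z^{-2})$ on the two outer intervals, and $O(d_*^{3/2}|z-z_*|^{-5/2})$ on $[r/2,2r]$. Its integral over $\{z\ge M:\ |z-z_*|\ge Md_*\}$ is therefore $O(1/M)$. We follow $\psi$ from infinity to the origin.

\emph{The turning point.} The function $w\mapsto d_*^{-1/2}\psi(z_*-d_*w)$ solves an equation of the form \eqref{eq:ode} with coefficient $d_*^2Q(z_*-d_*w)$, which tends to $w$ in $C^1_{\rm loc}(\R)$. By Result~\ref{res:LG}~$i$), its Cauchy data at $w=-M$ stay bounded. Hence these functions are precompact in $C^1_{\rm loc}$. Each limit solves the Airy equation. By the same result, with $M$ arbitrary, it is equivalent to $|w|^{-1/4}\exp(\frac23i|w|^{3/2})$ as $w\to-\infty$, up to a factor of modulus one. Up to such a factor it is therefore $\sqrt\pi(\mathrm{Bi}+i\,\mathrm{Ai})$.

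As $w\to+\infty$, this function is equivalent to $w^{-1/4}\exp(\frac23w^{3/2})$, and the relation may be differentiated. So, after a change of phase, the Cauchy data of $\psi$ at $z_*-Md_*$ agree with those of $Q^{-1/4}\exp(\int_z^{z_*}Q^{1/2})$ up to factors $1+\varepsilon_M$.

\emph{The barrier.} Result~\ref{res:LG}~$ii$) on $[M,z_*-Md_*]$ now gives
\[
|\psi(M)|=(1+\varepsilon_M)D(M)^{-1/2}\exp\Big(\int_M^{z_*}Q^{1/2}\Big),\qquad\frac{\psi'(M)}{\psi(M)}=-(1+\varepsilon_M)D(M).
\]

\emph{The interval $[0,M]$.} The function $\phi=e^U\psi$ solves $(e^{-2U}\phi')'=2(s-\theta f)e^{-2U}\phi$, and $\phi'(M)/\phi(M)=\varepsilon_MD(M)$. The coefficient $s-\theta f$ tends to $0$ on $[0,M]$, and $e^{-2U(M)}\int_0^Me^{2U}=O(1/D(M))$. Thus
\[
\frac{\phi(0)}{\phi(M)}=1-\frac{\phi'(M)}{\phi(M)}\,e^{-2U(M)}\int_0^Me^{2U}+o(1)=1+\varepsilon_M,
\]
and consequently
\begin{equation}\label{eq:psi0}
|\psi(0)|^{-2}=(1+\varepsilon_M)\,D(M)\exp\Big(-2U(M)-2\int_M^\infty Q_+^{1/2}\Big).
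\end{equation}

\emph{The prefactor.} We have $S(\theta,s)=2U(M)+2\int_M^\infty(Q+D')_+^{1/2}+o(1)$, and
\begin{equation}\label{eq:diff}
2\int_M^\infty\big[(Q+D')_+^{1/2}-Q_+^{1/2}\big]\dd z=\int_0^1\dd\eta\int_{\{z\ge M,\ Q+\eta D'>0\}}\frac{D'\,\dd z}{(Q+\eta D')^{1/2}}.
\end{equation}
On $[M,r/2]$, the inner integrand is $(D'/D)(1-2\theta f/D^2)^{-1/2}$, up to an error whose integral is $O(|s|+1/M)$. Subtract $D'/D$ on $[M,r]$, and substitute $z=ru$. We may pass to the limit, uniformly in $\eta$, by Potter's bounds near $u=0$ and by simplicity of the zero near $u=1$. This shows that \eqref{eq:diff} equals
\[
\log\frac{D(r)}{D(M)}+\kappa\int_0^1\big[(1-u^q)^{-1/2}-1\big]\frac{\dd u}u+\varepsilon_M=\log\frac{4^{\kappa/q}D(r)}{D(M)}+\varepsilon_M.
\]
Insert this into \eqref{eq:psi0} and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exc}]
Lemma~\ref{lem:spec} with $s=0$ shows that $\n_y$ exists. Outside one null set of $y$, the same lemma gives $h_s(y)$ for all rational $s$. By continuity in $s$, it suffices to treat those.

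Fix a small $\theta_1>0$. Since $\n(e^{-s\tau};Y>1)\le C$, the range $\theta>\theta_1$ contributes $O(e^{-\theta_1y/2})$ to the integral in Lemma~\ref{lem:spec}. This is negligible, as $\Psi(y,s)=o(y)$. On $(0,\theta_1]$ we use Lemma~\ref{lem:wkb}. By Lemma~\ref{lem:S}, the exponent $\theta y+S(\theta,s)$ is convex there. Its minimizer is equivalent to $\theta_y$, its second derivative is equivalent to $\Sigma(y)$ whenever $\theta\sim\theta_y$, and $\theta_y^2\Sigma(y)\asymp g(y)$ grows like a power of $y$. The factor $D(r(\theta))$ is regularly varying. Laplace's method therefore gives
\[
h_s(y)\sim\frac{4^{\kappa/q}D(r(\theta_y))}{2\pi Z}\sqrt{\frac{2\pi}{\Sigma(y)}}\;e^{-\Psi(y,s)}=K(y)e^{-\Psi(y,s)}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:low}}\label{sec:low}

\subsection{The Moment Generating Function Below Level $R$}

Let $\tilde D\ge0$ be smooth, zero near $0$, and equal to $D$ on $[1,\infty)$. The function $\Phi(z)=\exp\int_0^z\tilde D\ge1$ satisfies $\cL\Phi\le(C-D^2/4)\Phi$. Also, $f\le C\vartheta^{-1}(1+D^2)$ on $[0,R]$. Hence, for $0\le\theta\le c\vartheta$,
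\begin{equation}\label{eq:super}
e^{\theta A(u)-Cu}\Phi(|X(u)|),\ \text{stopped at }H_R,\ \text{is a supermartingale.}
\end{equation}
Expanding $\int|h'-\tilde Dh|^2\dd\varpi\ge0$ and integrating by parts gives
\begin{equation}\label{eq:form}
\int D^2|h|^2\dd\varpi\le C\|h\|_{H^1}^2,\qquad\|h\|_{H^1}^2\triangleq\int(|h'|^2+|h|^2)\dd\varpi.
\end{equation}
In particular, $\cL$ has compact resolvent in $L^2(\varpi)$, and so it has a spectral gap, say $4\delta_0$.

Let $\cL_R$ be $\cL$ on $[0,R]$ with killing at $R$. By the min-max principle, its top eigenvalue tends to $0$, and its other eigenvalues are at most $-4\delta_0$. By \eqref{eq:form},
\[
|\zeta|\int_0^Rf|h|^2\dd\varpi\le C\,\frac{|\zeta|}\vartheta\,\|h\|_{H^1}^2.
\]
Thus, for complex $|\zeta|\le c'\vartheta$ with $c'$ small, $\zeta f$ is a small form perturbation of $\cL_R$, uniformly in $R$ (see \cite[Chapters VI and VII]{Kato}). The Neumann series for the resolvent of $\cL_R+\zeta f$ converges on the circle of radius $\delta_0$ about $0$, and on the boundary of a fixed sector with vertex $-2\delta_0$ around the remaining spectrum. On both contours, the resolvent is uniformly bounded from $L^2$ to $H^1$. Contour integration gives a simple eigenvalue $\Lambda_R(\zeta)$ and a rank-one projection $\Pi$ such that
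\[
\big\|e^{u(\cL_R+\zeta f)}-e^{u\Lambda_R(\zeta)}\Pi\big\|_{L^2\to H^1}\le Ce^{-2\delta_0u},\qquad u\ge1.
\]
Moreover, $\Pi$ and the reduced resolvent inside the circle are uniformly bounded from $L^2$ to $H^1$.

Let $\phi$ be $\sum_{j=0}^N\zeta^j\phi_j$ multiplied by a smooth cutoff that equals $1$ on $[0,R-1]$ and $0$ at $R$. Then $\phi(0)\to1$ and $\|\phi-1\|_{L^2}\to0$. By \eqref{eq:rec},
\[
\|(\cL_R+\zeta f-\Lambda(\zeta))\phi\|_{L^2}=O(|\zeta|^{N+1}+e^{-R})=O(\vartheta^{N+1})=o(1/t).
\]
Applying the reduced resolvent to this vector gives $\|\phi-\Pi\phi\|_{H^1}\to0$. Applying $\Pi$ to it then gives $\Lambda_R(\zeta)=\Lambda(\zeta)+o(1/t)$. Evaluation at $0$ is bounded on $H^1$, so $(\Pi1)(0)\to1$. The Feynman--Kac formula now yields
\begin{equation}\label{eq:mgf}
\E[e^{\zeta A(u)};H_R>u]=e^{u\Lambda(\zeta)}\big(1+o(1)+O(e^{-\delta_0u})\big),
\end{equation}
uniformly for $|\zeta|\le c'\vartheta$ and $1\le u\le2t$. With \eqref{eq:super} for $u\le1$, this proves the first bound in $i$).

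Taking $u=t$ and $R$ such that $\vartheta=t^{-2/5}$, we also recover from \eqref{eq:mgf} the central limit theorem $(A(t)-\mu t)/\sqrt{vt}\Rightarrow\mathcal N$.

\subsection{Tail Estimates}

Let $0\le\theta\le c'\vartheta/4$, and let $\tilde\P$ be the probability measure with density proportional to $e^{\theta A(u)}\mathbf I(H_R>u)$. Then
\begin{equation}\label{eq:tilt}
W(u,l)=e^{-\theta l}\,\E[e^{\theta A(u)};H_R>u]\;\tilde\E\big[e^{-\theta(A(u)-l)};A(u)>l\big].
\end{equation}
The last factor is at most $1$. This proves the bound on $W$ in $i$) when $\theta\sqrt u$ is bounded.

For large $u$ and real $|w|\le c'\vartheta/4$, \eqref{eq:mgf} and Cauchy's estimate give
\[
\tilde\E e^{iwA(u)}=e^{u(\Lambda(\theta+iw)-\Lambda(\theta))}\big(1+O(|w|/\vartheta)\big).
\]
Compare this with the characteristic function of the normal law with mean $u\Lambda'(\theta)$ and variance $u\Lambda''(\theta)$. The difference is at most $C(u|w|^3+|w|/\vartheta)e^{-vuw^2/4}$. By Esseen's smoothing inequality \cite[XVI.3]{Fel}, the Kolmogorov distance between the two laws is $O(1/(\vartheta\sqrt u))$.

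The test function in \eqref{eq:tilt} has total variation at most $2$, and its integral against the normal law is $O(1/(\theta\sqrt u))$. This proves the bound on $W$ in $i$). It also proves $ii$) for $W$ when $\theta\sqrt u\to\infty$. Here we may replace $\Lambda''(\theta)$ by $v$, since this changes the normal density by $o(u^{-1/2})$ uniformly.

Suppose instead that $\theta\sqrt u$ is bounded. Then $e^{\theta(A(u)-\mu u)}\mathbf I(H_R>u)$ is bounded in $L^2$, and $\P(H_R>u)\to1$, by \eqref{eq:mgf}. The central limit theorem implies that the Kolmogorov distance above tends to $0$. So $ii$) holds for $W$ in this case too.

To pass to $W^L$, fix $\eta>0$. The inverse of $L$ is a subordinator with mean $1$ and a finite exponential moment, by \eqref{eq:expmom}. Chernoff's bound gives
\[
\E\big[(L(u)+u)^2;\ |L(u)-u|>\eta u\big]\le C_\eta e^{-4c_\eta u},\qquad u\ge0.
\]
By the Cauchy--Schwarz inequality, and since $\Lambda(2\theta)/2-\Lambda(\theta)\to0$,
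\[
|W^L(u,l)-uW(u,l)|\le\eta uW(u,l)+C_\eta e^{-c_\eta u}e^{u\Lambda(\theta)-\theta l}.
\]
Taking $\eta=1$ completes $i$), and letting $\eta\downarrow0$ completes $ii$).

For $iii$), let $c''$ be small. By \eqref{eq:expmom}, $\n(\tau>c''\vartheta y)\le Ce^{-c\vartheta y}$. An excursion with $\tau\le c''\vartheta y$ collects an area of at most $y/2$ below level $1$. If $Y>y$, it must reach $1$ and collect more than $y/2$ afterwards. By \eqref{eq:super} under $\P_1$, the measure of such excursions with $H_R=\infty$ is at most $Ce^{-c\vartheta y/2+Cc''\vartheta y}$. This proves $iii$). \qed

\section{Proofs of Lemmas~\ref{lem:bad} and~\ref{lem:one}}\label{sec:high}

Both proofs use the following inequality, valid for large $R$:
\begin{equation}\label{eq:unit}
\E\int_{(u-1)_+}^u\mathbf I(A(w)>l,\ H_R>w)\,\dd L(w)\le CW(u,l).
\end{equation}
To see it, stop at the first $w\ge(u-1)_+$ with $X(w)=0$ and $A(w)>l$. The left side is at most $\E L(1)$ times the probability that this time precedes both $u$ and $H_R$. Given that event, $\{A(u)>l,\ H_R>u\}$ has probability at least $\P(H_R>1)\ge1/2$.

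\subsection{Negligible Configurations}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
The asymptotics of $\vartheta$ follow from regular variation. Since $\theta_{\bar x}\le\theta_{x_c}=t^{-1/(\nu+2)+o(1)}$ and $N+1>\nu+2$, we have $t\vartheta^{N+1}\to0$. Thus Lemma~\ref{lem:low}~$i$) applies to $\theta=wg(\bar x)/\bar x$ for $0\le w\le w_\epsilon\triangleq c\epsilon^{-q}$.

Integrating \eqref{eq:unit} against $\theta e^{\theta l}\dd l$ (or letting $l\to-\infty$ if $\theta=0$), and summing over unit intervals, gives
\[
\E\int_0^te^{\theta A(u)-u\Lambda(\theta)}\mathbf I(H_R>u)\,\dd L(u)\le Ct.
\]
Let $A^\circ$ and $t^\circ$ be the area and the time accumulated in $[0,t]$ outside the $\cM$ high excursions. Apply Result~\ref{res:exc}~$ii$) to the first high excursion, restart at its end, and iterate. For Borel sets $I_1,\dots,I_k$, this gives
\begin{equation}\label{eq:k}
\E\big[e^{\theta A^\circ-t^\circ\Lambda(\theta)};\ \cM=k,\ Y_i\in I_i\text{ for }i\le k\big]\le C(Ct)^k\prod_{i=1}^k\n(H_R<\infty,\ Y\in I_i).
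\end{equation}

By Result~\ref{res:exc}~$i$) and Lemma~\ref{lem:S}, $-\log\n(H_R<\infty)\sim2U(R)\sim\epsilon_1^\gamma g(\bar x)$, where $\epsilon_1>0$ tends to $0$ with $\epsilon$. Together with Lemma~\ref{lem:exc}, this gives for fixed $\rho\ge0$
\[
\n(H_R<\infty,\ Y\ge\rho\bar x)\le\exp\big(-(\max(\rho,\epsilon_1)^\gamma+o(1))g(\bar x)\big).
\]
Note that $\log t=o(g(\bar x))$ and $\min\varphi\le1$. By \eqref{eq:k} with $\theta=0$, we may discard the paths with $\cM$ larger than some constant, and those with some $Y_i>2\bar x$.

On $\{A(t)>a,\ \sum Y_i\le\rho\bar x\}$, we have
\[
\theta A^\circ-t^\circ\Lambda(\theta)\ge\theta(a-\rho\bar x)-t\Lambda(\theta)=\big(w(\xi-\rho)-\omega w^2/2+o(1)\big)g(\bar x).
\]
Put $I(d)=\max_{0\le w\le w_\epsilon}(wd-\omega w^2/2)$, which is continuous and nondecreasing. Partition $[0,2\bar x]$ into finitely many short intervals and use \eqref{eq:k}. In units of $g(\bar x)$, the part of $\mathcal B$ with $\cM=k$ then has decay rate at least the infimum of
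\begin{equation}\label{eq:cost}
\sum_{i=1}^k\rho_i^\gamma+I\Big(\xi-\sum_{i=1}^k\rho_i\Big)\qquad\text{over }\rho_i\ge\epsilon_1.
\end{equation}
If $k=1$ and $\xi=1$, the infimum is further restricted to $|\rho_1-\rho_*|\ge\delta$.

Let $\varphi_\epsilon(\rho)=\rho^\gamma+I(\xi-\rho)$, with $\epsilon$ small. If $\omega>0$, then $\varphi_\epsilon=\varphi$. If $\omega=0$, then $\varphi_\epsilon(\rho)=\rho^\gamma+w_\epsilon(1-\rho)_+$, which has the same minimum and minimizer as $\varphi$. For $k=1$, the point $\rho_1$ stays away from the minimizers, so the infimum exceeds $\min\varphi$. For $k\ge2$, concavity shows that \eqref{eq:cost} is at least $\varphi_\epsilon(\sum\rho_i)+(2-2^\gamma)\epsilon_1^\gamma$. This proves the lemma.
\end{proof}

\subsection{One High Excursion}

We now work under the hypotheses of Lemma~\ref{lem:one}. For $y\in\cI$, put $d\triangleq y-y_*$. Put also $\Sigma_*\triangleq\Sigma(y_*)$ and $\ell\triangleq\sqrt t+1/\theta_*$. Then $\ell=o(x)$ and $\ell^2=O(\Sigma_*)$. The next lemma confines the area of the high excursion to a window of width $\ell$. It uses the tilt
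\[
\theta(y)\triangleq\theta_*-\sgn(d)\min\{|d|/(vt),\ \theta_*/2\}.
\]

\begin{lemma}\label{lem:dom}
If $\delta$ is small, then for large $t$ and almost every $y\in\cI$, with $\theta=\theta(y)$,
\[
\frac t{1+\theta_*\sqrt t}\int e^{(t-\tau)\Lambda(\theta)-\theta(a-y)}\,\n_y(\dd\tau)\le\frac{CJ}\ell\,e^{-c|d|/\ell}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exc}, the integral is equivalent to $K(y)e^{\cH(\theta,y)}$, where
\[
\cH(\theta,y)\triangleq t\Lambda(\theta)-\theta(a-y)-\Psi(y,\Lambda(\theta)).
\]
At $(y_*,s_*)$, we have $\Psi_y=\theta_*$ and $\Psi_s=\tau_*$. By \eqref{eq:balance}, $(\theta_*,y_*)$ is thus a critical point of $\cH$, with value $-F_*$. On $[\theta_*/2,3\theta_*/2]\times\cI$, Lemma~\ref{lem:S}~$iii$) and \eqref{eq:range} give $\Psi_{ss}=o(t)$, and hence
\[
\cH_{\theta\theta}\le(1+o(1))vt,\qquad\cH_{\theta y}=1+o(1),\qquad\cH_{yy}\le(1+C\delta)/\Sigma_*.
\]
Let $m=|\theta(y)-\theta_*|$. Then $vtm\le|d|$, and $|d|/\Sigma_*\le\max\{\chi+o(1),C\delta\}\,m$. Since $\chi<1/2$, Taylor's formula gives, for small $\delta$,
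\[
\cH(\theta(y),y)+F_*\le-\big(\tfrac12-o(1)\big)m|d|+(1+C\delta)\frac{d^2}{2\Sigma_*}\le-\frac{m|d|}5\le C-\frac{c|d|}\ell.
\]
Now use $1+\theta_*\sqrt t=\theta_*\ell$, $K(y)\asymp K(y_*)$ and \eqref{eq:J2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Since $\P(\mathcal B)=o(J)$, it suffices to consider $\cM=1$. We distinguish whether the high excursion is completed by time $t$.

\emph{The completed excursion.} Set $W^L(u,l)=0$ for $u<0$. By Result~\ref{res:exc}~$iii$), the probability that $A(t)>a$, $\cM=1$, $Y_1\in\cI$, and the high excursion ends by time $t$, equals
\[
\n\big(W^L(t-\tau,a-Y);\ Y\in\cI,\ H_R<\infty\big).
\]
By Lemma~\ref{lem:low}~$iii$), dropping the condition $H_R<\infty$ adds at most $Cte^{-c\vartheta x}$. This is $o(J)$, because $\vartheta x/g(x)\to\infty$. So we must show that
\begin{equation}\label{eq:goal}
\int_\cI\Upsilon(y)\,\dd y\sim J,\qquad\text{where }\Upsilon(y)\triangleq\int W^L(t-\tau,a-y)\,\n_y(\dd\tau).
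\end{equation}
For $0\le u\le t$ and $\theta\asymp\theta_*$, we have
\begin{equation}\label{eq:mono}
\frac{1+u}{1+\theta\sqrt u}\le\frac{Ct}{1+\theta_*\sqrt t}=\frac{Ct}{\theta_*\ell}.
\end{equation}
Hence Lemmas~\ref{lem:low}~$i$) and~\ref{lem:dom} give $\Upsilon(y)\le CJ\ell^{-1}e^{-c|d|/\ell}$. By dominated convergence, it is enough to find the limit of $\ell\Upsilon(y)/J$ when $d=\ell w$, for almost every fixed $w\ne0$.

Consider $\tau$ under the probability measure $e^{-s_*\tau}\n_y(\dd\tau)/h_{s_*}(y)$. Lemma~\ref{lem:exc} and $\Psi_{ss}=o(t)$ give, for each real $\lambda$,
\[
e^{\lambda\Psi_s(y,s_*)/\sqrt t}\;\frac{h_{s_*+\lambda/\sqrt t}(y)}{h_{s_*}(y)}\to1.
\]
Thus $(\tau-\Psi_s(y,s_*))/\sqrt t\to0$ in probability. Moreover, $\Psi_s(y,s_*)-\tau_*=O(T(x)\ell/x)$, which is both $o(\ell)$ and $o(t)$. With $u=t-\tau$, \eqref{eq:balance} shows that, in probability,
\begin{equation}\label{eq:conc}
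\frac u{t-\tau_*}\to1,\qquad\frac{u\Lambda'(\theta_*)-(a-y)}\ell\to w.
\end{equation}

Observe that $\theta k_{u,\theta}$ is the density of $\sqrt{vu}\,\mathcal N+\mathcal E/\theta$, where $\mathcal E$ is an independent standard exponential variable. Along a subsequence,
\[
\sqrt{v(t-\tau_*)}/\ell\to b_1,\qquad1/(\theta_*\ell)\to b_2,\qquad\ell^2/\Sigma_*\to b_3,
\]
with $(b_1,b_2)\ne(0,0)$. Let $k_\infty$ be the density of $b_1\mathcal N+b_2\mathcal E$. If $u\sim t-\tau_*$, then $\theta_*\ell\,k_{u,\theta_*}(\ell\,\cdot)\to k_\infty$ locally uniformly away from $0$. We apply Lemma~\ref{lem:low}~$ii$) with $\theta=\theta_*$, together with \eqref{eq:conc}. Part $i$) of that lemma and \eqref{eq:mono} justify bounded convergence in $\tau$. We obtain
\[
\Upsilon(y)=e^{ts_*-\theta_*(a-y)}h_{s_*}(y)\,\frac{t-\tau_*}{\theta_*\ell}\,\big(k_\infty(w)+o(1)\big).
\]
By Lemmas~\ref{lem:exc} and~\ref{lem:S}~$iii$),
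\[
e^{ts_*-\theta_*(a-y)}h_{s_*}(y)\sim K(y_*)e^{\cH(\theta_*,y)}\sim K(y_*)e^{-F_*+b_3w^2/2}.
\]
In view of \eqref{eq:J2}, it follows that
\[
\frac1J\int_\cI\Upsilon(y)\,\dd y\to\sqrt{1-\chi}\int_\R e^{b_3w^2/2}k_\infty(w)\,\dd w.
\]
If $\omega=0$, then $\chi=b_3=0$. If $\omega>0$, then $\theta_*\sqrt t\to\infty$ and $\tau_*=o(t)$, so $b_1^2=v$, $b_2=0$ and $b_3=\chi/v$. In both cases the limit is $1$, which proves \eqref{eq:goal}.

\emph{The excursion in progress.} Let $E$ be the event that $A(t)>a$, $\cM=1$, and the high excursion is in progress at time $t$. We show that $\P(E)=o(J)$. The reason is that an excursion which lasts long after $t$ also leaves much of its area after $t$.

Put $\bar T(y)=1+\sup_{y'\le y}T(y')$. We claim that, for some constant $C_1$,
\begin{equation}\label{eq:waste}
\P_z\big(H_0\le C_1\bar T(A(H_0))\big)\ge1/2\qquad\text{for all }z>0.
\end{equation}
Indeed, by \eqref{eq:meanH} and Markov's inequality, $H_0\le C(1+\cT(z\vee1))$ with probability at least $3/4$. This settles bounded $z$. For large $z$, with probability at least $3/4$ the path stays in $[z/2,2z]$ for a time $cz/D(z)$, because the drift moves it by at most $z/4$ and the noise has variance $o(z^2)$. Then $A(H_0)\ge czf(z)/D(z)$. By Lemma~\ref{lem:S}, we have $y\asymp rf(r)/D(r)$ and $T(y)\asymp\cT(r)$ at $r=r(\theta_y)$. Hence $\bar T(A(H_0))\ge c\cT(z)$, and \eqref{eq:waste} follows.

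Define $\Xi(u)\triangleq\inf\{y\ge0:C_1\bar T(y)\ge u\}\in[0,\infty]$. Since $\bar T(y)=o(y)$, we have $\Xi(u)/u\to\infty$. For each fixed $\eta\in(0,1)$, we also have $\Xi(\eta t)\ge c_\eta x$ for large $t$. This follows from \eqref{eq:range}, using regular variation of $T$ when $\kappa<1$.

Apply \eqref{eq:waste} and the Markov property at time $t$. Given $E$, with probability at least $1/2$ the area of the excursion after $t$ is at least $\Xi$ of its remaining duration. If the excursion starts at time $w$, this forces $A(w)>a-Y_1+\Xi(w+\tau-t)$. By Result~\ref{res:exc}~$ii$) and \eqref{eq:unit},
\[
\P(E)\le2\P(\mathcal B)+C\int_\cI\dd y\int\n_y(\dd\tau)\sum_jW\big(u_j,\ a-y+\Xi(j)\big).
\]
Here $u_j=t-\tau+j+1$, and the sum runs over the integers $j\ge0$ with $0<u_j\le t+1$.

Use Lemma~\ref{lem:low}~$i$) with $\theta=\theta(y)$. Since $(j+1)\Lambda(\theta)\le2\mu(j+1)\theta\le\theta\,\Xi(j)/2+C$, the sum is at most
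\[
Ce^{(t-\tau)\Lambda(\theta)-\theta(a-y)}\sum_j\frac{e^{-\theta_*\Xi(j)/4}}{1+\theta_*\sqrt{u_j}}.
\]
In the last sum, the terms with $j>\eta t$ contribute $O(te^{-c_\eta g(x)})=o(1)$. The others contribute at most
\[
\sum_{0\le i\le\eta t}\frac1{1+\theta_*\sqrt i}\le1+\frac{2\sqrt\eta\;t}{1+\theta_*\sqrt t}.
\]
Lemma~\ref{lem:dom} now gives $\limsup\P(E)/J\le C\sqrt\eta$. Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\appendix
\section{Useful Excursion Formulas}

The following facts are standard. For $i$) and $ii$), see \cite{SVY} and \cite[Chapter~XII]{RY}. Item $iii$) is the Mecke formula \cite[Theorem~4.1]{LP} for the Poisson process of excursions.

\begin{result}\label{res:exc}
With the normalization $\n(\tau)=1$:
\begin{itemize}
\item[$i$)] $\n(Y)=\mu$ and $\n(H_z<\infty)=\big(2Z\int_0^ze^{2U}\big)^{-1}$. After $H_z$, an excursion evolves as $|X|$ under $\P_z$, stopped at $H_0$.
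\item[$ii$)] Let $e_w$ be the excursion starting at time $w$. For a nonnegative predictable functional $\Gamma$,
\[
\E\sum_w\Gamma_w(e_w)=\E\int_0^\infty\!\!\int\Gamma_w(e)\,\n(\dd e)\,\dd L(w).
\]
\item[$iii$)] Let $X^{(e)}$ be the path $|X|$ with the excursion $e$ cut out. For nonnegative measurable $\Gamma$,
\[
\E\sum_{e\text{ completed by }t}\Gamma(e,X^{(e)})=\int_{\{\tau\le t\}}\E\big[L(t-\tau(e))\,\Gamma(e,|X|)\big]\,\n(\dd e).
\]
\end{itemize}
\end{result}

The usual formula for mean hitting times gives
\begin{equation}\label{eq:meanH}
\E_zH_0=2\int_0^ze^{2U(w)}\int_w^\infty e^{-2U(u)}\,\dd u\,\dd w\le C\big(1+\cT(z\vee1)\big).
\end{equation}
For large $C$ and small $s_0>0$, the function $h(z)=e^z+C\,\E_zH_0$ satisfies $\cL h\le-s_0h$. Also $h\ge1$, and $h(z)=1+O(z)$ near $0$. By optional stopping and item $i$),
\begin{equation}\label{eq:expmom}
\E_ze^{s_0H_0}\le h(z)<\infty,\qquad\n(e^{s_0\tau}-1)<\infty.
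\end{equation}

\section{A Liouville--Green Bound}

We use the error bounds of \cite[Chapter~6]{Olv} in the following form.

\begin{result}\label{res:LG}
Let $Q$ be a complex $C^2$ function without zeros on a closed interval with endpoints $z_1<z_2\le\infty$, and let $Q^{1/2}$ be a continuous root with nonnegative real part. Put $\varrho=-Q^{-1/4}(Q^{-1/4})''$ and $\mathcal V(z)=\int_z^{z_2}|\varrho|$, and assume $\mathcal V(z_1)\le1$. Write solutions of $\psi''=Q\psi$ as $\psi=hQ^{-1/4}\exp(-\int^zQ^{1/2})$, and put $\mathrm{err}=|h-1|+|Q^{-1/2}h'|$. With an absolute constant $C$:
\begin{itemize}
\item[$i$)] If $z_2=\infty$, there is a solution with $\mathrm{err}(z)\le C\mathcal V(z)$. It depends continuously, or holomorphically, on a parameter if $Q$ and $\varrho$ do and $|\varrho|$ has an integrable majorant.
\item[$ii$)] If $z_2<\infty$, every solution with $\mathrm{err}(z_2)\le1$ satisfies $\mathrm{err}(z)\le C(\mathrm{err}(z_2)+\mathcal V(z))$.
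\end{itemize}
\end{result}

Both statements follow by iterating the Volterra equation
\[
h(z)=h_0(z)+\frac12\int_z^{z_2}\Big(1-e^{-2\int_z^wQ^{1/2}}\Big)\varrho(w)h(w)\,\dd w,
\]
whose kernel is bounded by $|\varrho|$. In $i$), $h_0=1$. In $ii$), $h_0$ is the combination of $1$ and $\exp(-2\int_z^{z_2}Q^{1/2})$ that has the Cauchy data of $h$ at $z_2$.

\end{document}
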